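\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal Besov embeddings with two Lorentz norms]
{Optimal Besov embeddings for Triebel-Lizorkin spaces with two Lorentz norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest space of Besov type contained in a given Triebel-Lizorkin-Lorentz space, and the smallest one containing it. On the Triebel-Lizorkin side both the function norm and the sequence norm are Lorentz norms; on the Besov side the sequence norm is arbitrary. This extends the two main theorems of Seeger and Trebels, gives the optimal spaces at their excluded endpoints, and answers the question on Lorentz sequence spaces raised in their paper. An appendix contains the best constant in the $p$-triangle inequality for $L^{p,r}$, $p<1$.
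\end{abstract}

\subjclass[2020]{46E35, 46E30, 46A45}
\keywords{Lorentz spaces, Besov spaces, Triebel-Lizorkin spaces, optimal embeddings, Minkowski's inequality}
\maketitle

\section{Introduction}

We study Besov and Triebel-Lizorkin spaces on $\R^d$ in which Lorentz norms may occur both in the space variable and in the frequency parameter. Fix a smooth function $\beta_0$ which equals $1$ on $\{|\xi|\le 3/2\}$ and vanishes on $\{|\xi|\ge 7/4\}$. Put $\beta_k=\beta_0(2^{-k}\cdot)-\beta_0(2^{1-k}\cdot)$ for $k\ge1$, and let $\La_k$ be the operator with Fourier multiplier $\beta_k$.

A \emph{sequence lattice} is a quasi-normed space $E=\{a:\|a\|_E<\infty\}$ of sequences $a=\{a_k\}_{k\ge0}$ which contains the finitely supported sequences, with $\|a\|_E\le\|b\|_E$ for $|a|\le|b|$ and $\|a\|_E=\sup_N\|a\one_{[0,N]}\|_E$. Set
\begin{align*}
\|f\|_{B^s_E[L^{p,r}]}&=\big\|\{2^{ks}\|\La_kf\|_{p,r}\}_k\big\|_E,\\
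\|f\|_{F^s_{q,u}[L^{p,r}]}&=\big\|\,\|\{2^{ks}\La_kf\}_k\|_{\ell^{q,u}}\big\|_{p,r}.
\end{align*}
Throughout, $s\in\R$, $0<p<\infty$ and $0<q,u,r,\rho\le\infty$, with $u=\infty$ if $q=\infty$; the same applies to these letters with subscripts. We write $B^s_{q,u}$ if $E=\ell^{q,u}$, and we drop $u$ if $u=q$. An embedding means an inequality between quasi-norms.

Seeger and Trebels \cite{ST} found all embeddings among the spaces $B^s_q[L^{p,r}]$ and $F^s_q[L^{p,r}]$. At the end of their introduction they record the problem, suggested by their referee, of doing the same with Lorentz sequence spaces. We solve it for every sequence lattice $E$ on the Besov side.

The optimal choices of $E$ are not always Lorentz spaces. Let $a_1^*\ge a_2^*\ge\dots$ be the rearrangement of $|a|$, and for $j,m\ge1$ let
\[
D_j=\{n\in\N:2^{j-1}\le n<2^j\},\qquad I_m=\bigcup_{j\in D_m}D_j .
\]
Thus $\log 2n\approx 2^m$ on $I_m$. For $q<\infty$, $0<v\le\infty$, $\gamma\in\R$ and a rearrangement invariant sequence lattice $Z$ define
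\begin{align}
\|a\|_{T^\gamma_v\ell^q}&=\Big\|\Big\{2^{m\gamma}\Big(\sum_{n\in I_m}(a_n^*)^q\Big)^{1/q}\Big\}_{m\ge1}\Big\|_{\ell^v},\label{defT}\\
\|a\|_{\ell^{q,Z}}&=\big\|\{2^{j/q}\max_{n\in D_j}a^*_n\}_{j\ge1}\big\|_Z.\label{defZ}
\end{align}
These are instances of the truncated Lorentz spaces of Dom\'inguez and Tikhonov \cite{DT} and of Pustylnik's ultrasymmetric construction \cite{Pu}, respectively. For $Z=\ell^u$ we have $\ell^{q,Z}=\ell^{q,u}$. The space $T^\gamma_q\ell^q$ is $\ell^q(\log\ell)^\gamma$, with quasi-norm $\|\{(\log 2n)^\gamma a_n^*\}\|_{\ell^q}$.

\begin{theorem}\label{thmBF}
Let $E$ be a sequence lattice and $s_0-d/p_0=s_1-d/p_1$. Then
\[
B^{s_0}_E[L^{p_0,\rho}]\emb F^{s_1}_{q,u}[L^{p_1,r}]
\]
precisely in the following two cases.

(i) $p_0<p_1$ and $E\emb\ell^r$.

(ii) $p_0=p_1=p$, $\rho\le r$ and $E\emb G$. Here, with $\sigma=\min\{p,r\}$, $v=\min\{p,u\}$ and $t=\max\{p,\rho\}$,
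\[
G=\left\{\begin{array}{lll}
\ell^\sigma&\text{if }q>\sigma,&\mathrm{(G1)}\\[2pt]
T_v^{1/v-1/t}\ell^p&\text{if }q=p\le r,&\mathrm{(G2)}\\[2pt]
T_u^{1/u-1/q}\ell^q&\text{if }u<q=\rho=r<p,&\mathrm{(G3)}\\[2pt]
\ell^{q,Z},\ Z=\ell^p(\log\ell)^{1/p-1/\rho}&\text{if }q<u=p<\rho,&\mathrm{(G4)}\\[2pt]
\ell^{q,\min\{\sigma,u\}}&\text{otherwise.}&\mathrm{(G5)}
\end{array}\right.
\]
\end{theorem}

\begin{theorem}\label{thmFB}
Let $E$ be a sequence lattice and $s_0-d/p_0=s_1-d/p_1$. Then
\[
F^{s_0}_{q,u}[L^{p_0,r}]\emb B^{s_1}_E[L^{p_1,\rho}]
\]
precisely in the following two cases.

(i) $p_0<p_1$ and $\ell^r\emb E$.

(ii) $p_0=p_1=p$, $r\le\rho$ and $H\emb E$. Here, with $\sigma=\max\{p,r\}$, $v=\max\{p,u\}$ and $t=\min\{p,\rho\}$,
\[
H=\left\{\begin{array}{lll}
\ell^\sigma&\text{if }q<\sigma,&\mathrm{(H1)}\\[2pt]
T_v^{1/v-1/t}\ell^p&\text{if }q=p\ge r,&\mathrm{(H2)}\\[2pt]
T_u^{1/u-1/q}\ell^q&\text{if }u>q=\rho=r>p,&\mathrm{(H3)}\\[2pt]
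\ell^{q,Z},\ Z=\ell^p(\log\ell)^{1/p-1/\rho}&\text{if }q>u=p>\rho,&\mathrm{(H4)}\\[2pt]
\ell^{q,\max\{\sigma,u\}}&\text{otherwise.}&\mathrm{(H5)}
\end{array}\right.
\]
\end{theorem}

\begin{remark}\label{remweights}
The relation between $s_0$ and $s_1$ is no restriction. Indeed $B^{s+\delta}_E=B^s_{E(\delta)}$, where $\|a\|_{E(\delta)}=\|\{2^{k\delta}a_k\}\|_E$. Any other weight can be absorbed in $E$ as well, so Besov spaces of generalized smoothness are covered.
\end{remark}

\begin{remark}
Already for $u=q$ the theorems sharpen \cite[Theorems 1.1, 1.2]{ST}. The strict inequalities in parts (vi) of those results are replaced by an inclusion between $E$ and $\ell^p(\log\ell)^{1/p-1/\rho}$. For example, if $p<\rho\le r$ and $w_k>0$ is nondecreasing, then
\[
\|f\|^p_{F^s_p[L^{p,r}]}\lc\sum_k w_k2^{ksp}\|\La_kf\|_{p,\rho}^p
\quad\Longleftrightarrow\quad w_k\gc(\log(k+2))^{1-p/\rho}.
\]
For the necessity, test $E\emb G$ on $\one_{[0,k]}$.
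\end{remark}

We now spell out the answer to the problem in \cite{ST}. Let $\preceq$ be the lexicographic order on pairs, so that $\ell^{q_0,u_0}\emb\ell^{q_1,u_1}$ exactly when $(q_0,u_0)\preceq(q_1,u_1)$. Put
\[
\delta=(s_0-d/p_0)-(s_1-d/p_1).
\]

\begin{theorem}\label{corBF}
We have $B^{s_0}_{q_0,u_0}[L^{p_0,r_0}]\emb F^{s_1}_{q_1,u_1}[L^{p_1,r_1}]$ precisely in the following three cases.

(i) $\delta>0$, $(p_0,r_0)\preceq(p_1,r_1)$.

(ii) $\delta=0$, $p_0<p_1$, $(q_0,u_0)\preceq(r_1,r_1)$.

(iii) $\delta=0$, $p_0=p_1=p$, $r_0\le r_1$,
\[
(q_0,u_0)\preceq(\sigma,\sigma),\qquad (q_0,u_0)\preceq(q_1,\min\{\sigma,u_1\}),
\]
where $\sigma=\min\{p,r_1\}$, and none of the following exceptions occurs:
\begin{itemize}
\item[(a)] $q_0=q_1=p$, together with $r_0>p$ or $u_1<p$;
\item[(b)] $u_1<q_0=q_1=r_0=r_1<p$;
\item[(c)] $q_0=q_1<u_0=u_1=p<r_0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{corFB}
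We have $F^{s_0}_{q_0,u_0}[L^{p_0,r_0}]\emb B^{s_1}_{q_1,u_1}[L^{p_1,r_1}]$ precisely in the following three cases.

(i) $\delta>0$, $(p_0,r_0)\preceq(p_1,r_1)$.

(ii) $\delta=0$, $p_0<p_1$, $(q_1,u_1)\succeq(r_0,r_0)$.

(iii) $\delta=0$, $p_0=p_1=p$, $r_0\le r_1$,
\[
(q_1,u_1)\succeq(\sigma,\sigma),\qquad (q_1,u_1)\succeq(q_0,\max\{\sigma,u_0\}),
\]
where $\sigma=\max\{p,r_0\}$, and none of the following exceptions occurs:
\begin{itemize}
\item[(a)] $q_0=q_1=p$, together with $r_1<p$ or $u_0>p$;
\item[(b)] $u_0>q_0=q_1=r_0=r_1>p$;
\item[(c)] $q_0=q_1>u_0=u_1=p>r_1$.
\end{itemize}
\end{theorem}

Embeddings between two spaces of the same type are easier. We record them to complete the classification.

\begin{theorem}\label{thmsame}
(a) $B^{s_0}_{E_0}[L^{p_0,r_0}]\emb B^{s_1}_{E_1}[L^{p_1,r_1}]$ if and only if $(p_0,r_0)\preceq(p_1,r_1)$ and $E_0(\delta)\emb E_1$.

(b) $F^{s_0}_{q_0,u_0}[L^{p_0,r_0}]\emb F^{s_1}_{q_1,u_1}[L^{p_1,r_1}]$ precisely in the following three cases.

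(i) $\delta>0$, $(p_0,r_0)\preceq(p_1,r_1)$.

(ii) $\delta=0$, $p_0<p_1$, $r_0\le r_1$.

(iii) $\delta=0$, $p_0=p_1$, $r_0\le r_1$, $(q_0,u_0)\preceq(q_1,u_1)$.
\end{theorem}

For $p_0<p_1$ our results follow quickly from the Lorentz versions, proved in \cite{ST}, of the theorems of Jawerth \cite{Ja} and Franke \cite{Fr}. (For later work based on \cite{ST} see \cite{BKO}, and for Herz type variants see \cite{Dr}.) The substance of this paper is the case $p_0=p_1$, which amounts to finding the exact cost of interchanging two Lorentz norms. When one of the two is a Lebesgue norm, the exponents allowing an interchange were found in \cite{ST}, and also by Mandel \cite{Ma}. Some of the positive results in (G5) and (H5) with $q\ne\sigma$ can be derived from the interpolation inclusions in \cite[Theorem 2]{Ma}. The exponent $1/p-1/\rho$ comes from a logarithmic triangle inequality in $L^{1,\rho}$, due to Stein and N.~Weiss \cite{SW} for $\rho=\infty$ and to Sj\"ogren \cite{Sj} for $1<\rho<\infty$.

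The second index $u$ produces effects with no counterpart in \cite{ST}. For instance, let $u<q=\sigma$ in Theorem \ref{thmBF}. If $q=p$, there is a logarithmic loss however small $\rho$ and however large $r$ may be. If $q=r<p$, there is a loss for $\rho=r$ but none for $\rho<r$.

\medskip
\noindent{\it This paper.}
In \S\ref{secfacts} we collect facts on Lorentz spaces. The examples which prove optimality are built in \S\ref{secnec}. The matching inequalities for sequences of functions are in \S\ref{secseq}. The case $p_0<p_1$ is treated in \S\ref{secJF}, and the proofs are assembled in \S\ref{secconcl}. Appendix \ref{app} answers another question from \cite{ST}, on the constant in the $p$-triangle inequality. We do not consider $p=\infty$, or general lattices on the Triebel-Lizorkin side.

\section{Some facts on Lorentz spaces}\label{secfacts}

\subsection{\it Quasi-norms}
Let $\mu_f$ be the distribution function of $|f|$ and $f^*$ its nonincreasing rearrangement. As in \cite{ST} we use
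\begin{equation}\label{norm}
\|f\|_{p,r}^r=\frac rp\int_0^\infty\big(y^{1/p}f^*(y)\big)^r\frac{dy}y
=r\int_0^\infty\la^r\mu_f(\la)^{r/p}\frac{d\la}\la,
\end{equation}
with suprema if $r=\infty$. The indicator of a set of measure $\kappa$ has quasi-norm $\kappa^{1/p}$, and $\|f\|_{p,r}$ is nonincreasing in $r$. Counting measure gives $\ell^{q,u}$. For H\"older's inequality in Lorentz spaces and its converse we refer to \cite{BS}. For a sequence $f=\{f_n\}$ of functions on $\R^d$ we write
\[
\|f\|_{E(L^{p,\rho})}=\big\|\{\|f_n\|_{p,\rho}\}\big\|_E,\qquad
\|f\|_{L^{p,r}(E)}=\big\|\,\|\{f_n\}\|_E\big\|_{p,r}.
\]
When only rearrangement invariant lattices are involved we index by $n\ge1$.

\subsection{\it Powers}\label{powers}
We have $\||f|^\theta\|_{p/\theta,r/\theta}=\|f\|_{p,r}^\theta$ for $\theta>0$. The spaces $G$ and $H$ transform in the same way when $p,\rho,r,q,u$ are all divided by $\theta$. In statements on sequences of functions we may therefore rescale the five exponents by a common factor.

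\subsection{\it Step sequences}\label{steps}
For nonincreasing $a\ge0$, passing to $\{a_{\lceil n/2\rceil}\}$ increases \eqref{defT} and \eqref{defZ} by at most a constant factor, since $\lceil n/2\rceil$ lies in the same block as $n$ or in the preceding one. As $(a+b)^*_n\le a^*_{\lceil n/2\rceil}+b^*_{\lceil n/2\rceil}$, both expressions are quasi-norms.

Call $a\ge0$ a \emph{step sequence} if it is finitely supported, nonincreasing and constant on each $D_j$. A finitely supported nonincreasing $a$ lies between the step sequences $a'_n=a_{2^j-1}$ and $a''_n=a_{2^{j-1}}$, $n\in D_j$. Moreover $a_n\le a'_{\lceil n/2\rceil}$ and $a''_n\le a_{\lceil n/2\rceil}$. Hence $a'$, $a$, $a''$ have comparable quasi-norms in every rearrangement invariant lattice.

\subsection{\it Lacunary families}
The following standard computation (cf.\ \cite[\S2.5]{ST}) is valid on any measure space.

\begin{lemma}\label{lac}
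Let $\kappa>0$ and let $c=\{c_i\}_{i\in\Z}$ be nonnegative and finitely supported. Whenever $c_i\neq0$, let $A_i$ be a set of measure $\kappa2^i$. Then
\[
\big\|\sup_i c_i2^{-i/p}\one_{A_i}\big\|_{p,r}\approx\kappa^{1/p}\|c\|_{\ell^r},
\]
with constants depending only on $p$ and $r$.
\end{lemma}

\begin{proof}
Call the supremum $g$. Then $g^*(y)\ge c_i2^{-i/p}$ for $y<\kappa2^i$. Since $\bigcup_{l<i}A_l$ has measure at most $\kappa2^i$, also $2^{i/p}g^*(\kappa2^i)\le\sup_{l\ge i}2^{(i-l)/p}c_l$. The right side has $\ell^r$ quasi-norm $\lc\|c\|_{\ell^r}$. Now split the first integral in \eqref{norm} at the points $\kappa2^i$.
\end{proof}

\subsection{\it Three inequalities for sequences}
Let $u<q<\infty$. For disjointly supported sequences $x^{j}$ the distribution functions add, and so by \eqref{norm}
\begin{equation}\label{upper}
\Big\|\sum_jx^j\Big\|_{\ell^{q,u}}^u\le\sum_j\|x^j\|_{\ell^{q,u}}^u.
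\end{equation}
If $x$ has fewer than $2^J$ nonzero terms, H\"older's inequality in \eqref{defZ} gives
\begin{equation}\label{short}
\|x\|_{\ell^{q,u}}\lc J^{1/u-1/q}\|x\|_{\ell^q}.
\end{equation}
Finally, if $q_0<q<q_1$ and $2/q=1/q_0+1/q_1$, inserting the bound $x^*(y)\le\min_i y^{-1/q_i}\|x\|_{\ell^{q_i}}$ in \eqref{norm} yields
\begin{equation}\label{mult}
\|x\|_{\ell^{q,u}}\lc\|x\|_{\ell^{q_0}}^{1/2}\|x\|_{\ell^{q_1}}^{1/2}.
\end{equation}

\section{Necessity and extremal examples}\label{secnec}

\subsection{\it Reduction to sequences of functions}
We first show that examples for $p_0=p_1$ may be built from simple functions, by which we mean finite linear combinations of indicators of sets of finite measure. Each of our function spaces is defined by a quasi-norm $\|\{2^{ks}\La_kf\}\|_{\mathcal X}$, with $\mathcal X=E(L^{p,r})$ or $\mathcal X=L^{p,r}(\ell^{q,u})$. Note that for $j,k\ge0$
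\begin{equation}\label{annulus}
\beta_j(\xi)=\begin{cases}1,&j=k,\\0,&j\ne k,\end{cases}
\qquad\text{if } 7/8\le2^{-k}|\xi|\le3/2.
\end{equation}

\begin{lemma}\label{transfer}
Suppose that the space with data $(s_0,p_0,r_0,\mathcal X_0)$ is embedded in the space with data $(s_1,p_1,r_1,\mathcal X_1)$. Then $(p_0,r_0)\preceq(p_1,r_1)$. If $p_0=p_1$, then
\begin{equation}\label{transfereq}
\|\{2^{ks_1}g_k\}\|_{\mathcal X_1}\lc\|\{2^{ks_0}g_k\}\|_{\mathcal X_0}
\end{equation}
uniformly for all finite sequences $g_0,\dots,g_N$ of simple functions.
\end{lemma}

\begin{proof}
First let the $g_k$ be Schwartz functions with compactly supported Fourier transforms, and put
\[
f(x)=\sum_{k=0}^Ne^{2\pi i2^kx_1}g_k(\eps x).
\]
For small $\eps$ we have $|\La_kf|=|g_k(\eps\,\cdot)|$ by \eqref{annulus}. The embedding gives
\[
\eps^{-d/p_1}\|\{2^{ks_1}g_k\}\|_{\mathcal X_1}\lc\eps^{-d/p_0}\|\{2^{ks_0}g_k\}\|_{\mathcal X_0}.
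\]
Letting $\eps\to0$ we see that $p_0\le p_1$. For $p_0=p_1=p$ we get \eqref{transfereq} for these $g_k$.

A simple function is a limit of such Schwartz functions in $L^{p/2}\cap L^{2p}$, hence in every $L^{p,r}$. For fixed $N$ the error tends to zero in both $\mathcal X_0$ and $\mathcal X_1$. One application of the quasi-triangle inequality on each side extends \eqref{transfereq} to simple functions, with a constant independent of $N$. The case $N=0$ and Lemma \ref{lac} give $r_0\le r_1$.
\end{proof}

\subsection{\it Overview of the examples}
Fix $(p,\rho,r;q,u)$, with no order imposed on $\rho$ and $r$. For finitely supported $a\ge0$ let
\begin{align*}
U(a)&=\sup\big\{\|f\|_{L^{p,r}(\ell^{q,u})}:\ \|f_n\|_{p,\rho}\le a_n\text{ for all }n\big\},\\
V(a)&=\inf\big\{\|f\|_{L^{p,r}(\ell^{q,u})}:\ \|f_n\|_{p,\rho}\ge a_n\text{ for all }n\big\},
\end{align*}
where $f$ runs through finite sequences of simple functions. Both functionals are monotone, homogeneous and invariant under permutations. We say that a rearrangement invariant lattice $X$ is \emph{realized} for $(p,\rho,r;q,u)$ if
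\[
V(a)\lc\|a\|_X\lc U(a)\quad\text{for all such }a.
\]
By \S\ref{steps} it is enough to check this for step sequences. In particular it suffices to find, for each step sequence $a$, some $f$ with
\begin{equation}\label{goal}
\|f_n\|_{p,\rho}\approx a_n,\qquad\|f\|_{L^{p,r}(\ell^{q,u})}\approx\|a\|_X.
\end{equation}

\begin{proposition}\label{examples}
The following lattices are realized for $(p,\rho,r;q,u)$.

(a) $\ell^p$, $\ell^r$ and $\ell^{q,u}$.

(b) $T_v^{1/v-1/t}\ell^p$ for $v\in\{p,u\}$ and $t\in\{p,\rho\}$, if $q=p$.

(c) $T_u^{1/u-1/q}\ell^q$, if $q=\rho=r<\infty$.

(d) $\ell^{q,Z}$, if $q<\infty$ and $Z$ is realized for $(p,\rho,r;u,u)$.

\noindent Consequently $G$ is realized if $\rho\le r$, and $H$ is realized if $r\le\rho$.
\end{proposition}

The last assertion follows from the others. For the first three lines in the definitions of $G$ and $H$ use (a), (b), (c). For the fourth use (d) with (b). For the fifth use (d) with (a), or (a) alone if $q=\infty$.

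For (a), the following three choices give \eqref{goal}: $f_n=\one_{A_n}$ with disjoint sets of measure $a_n^p$; next $f_n=a_n2^{-n/p}\one_{A_n}$ with disjoint sets of measure $2^n$ (Lemma \ref{lac}); and $f_n=a_n\one_A$ with $|A|=1$.

\subsection{\it Four patterns: proof of (b)}
By \S\ref{powers} we may assume $p=q=1$. Encode the four choices by $\eps,\eta\in\{0,1\}$: we have $v=1$ if $\eps=0$ and $v=u$ if $\eps=1$, while $t=1$ if $\eta=0$ and $t=\rho$ if $\eta=1$. The pattern $\eps=\eta=1$ below is a relative of the example made of translates in \cite[\S3.6]{ST}.

\smallskip
\noindent{\it A single block.}
Let $m\ge3$ and $L=L_m=2^{m-3}$, so that $D_{m-2}=\{L,\dots,2L-1\}$. Let $j\in D_m$ and let $\Omega$ be a set of finite positive measure. Split $D_j$ into $L$ groups $K_\alpha$ of equal size, and $\Omega$ into $L$ sets $\Omega_\beta$ of equal measure, $1\le\alpha,\beta\le L$. Define
\[
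i(\alpha,\beta)\in D_{m-2},\qquad i(\alpha,\beta)\equiv\eps\alpha+\eta\beta\pmod L .
\]
Since $j\ge4L$, we have $\#K_\alpha=2^{j-1}/L\ge2^{2L}>2^{i(\alpha,\beta)}$.

For each pair $(\alpha,\beta)$ cut $\Omega_\beta$ into $\#K_\alpha$ pieces of equal measure and order them cyclically. Let $A_{n,\beta}$, $n\in K_\alpha$, be the unions of $2^{i(\alpha,\beta)}$ consecutive pieces. These sets have measure $2^{i(\alpha,\beta)}2^{1-j}|\Omega|$ and cover $\Omega_\beta$ exactly $2^{i(\alpha,\beta)}$ times. Put
\[
\phi_n=\sum_{\beta=1}^L2^{-i(\alpha,\beta)}\one_{A_{n,\beta}},\qquad n\in K_\alpha .
\]
If $\eta=0$, then $\phi_n$ is a multiple of an indicator function. If $\eta=1$, then $\beta\mapsto i(\alpha,\beta)$ is a bijection onto $D_{m-2}$ and Lemma \ref{lac} applies. In both cases
\begin{equation}\label{phinorm}
\|\phi_n\|_{1,\rho}\approx L^{1/t}\,2^{1-j}|\Omega|,\qquad n\in D_j.
\end{equation}
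For $x\in\Omega$ the sequence $\{\phi_n(x)\}_{n\in D_j}$ looks as follows.
\begin{itemize}
\item[(P0)] If $\eps=0$, then for some $i$ it has $L2^i$ nonzero terms, all equal to $2^{-i}$. Its $\ell^{1,u}$ quasi-norm is therefore $L$.
\item[(P1)] If $\eps=1$, then for every $i\in D_{m-2}$ it has $2^i$ terms equal to $2^{-i}$, and all other terms vanish.
\end{itemize}

\smallskip
\noindent{\it Assembling the blocks.}
Let $a$ be a step sequence, and put
\[
b_j=\sum_{n\in D_j}a_n,\qquad S_m=\sum_{j\in D_m}b_j=\sum_{n\in I_m}a_n.
\]
We set $f_n=0$ if $a_n=0$, and ignore the blocks on which $a$ vanishes. For $m\ge3$ we shall choose a set $W_m$ and a height $h_m$ with
\begin{equation}\label{heights}
h_m|W_m|=L_m^{-1/t}S_m.
\end{equation}
Split $W_m$ into sets of measure $|W_m|b_j/S_m$, $j\in D_m$. Carry out the above construction for $D_j$ on the $j$th of these sets, and put $f_n=h_m\phi_n$ for $n\in I_m$. By \eqref{phinorm} and \eqref{heights},
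\[
\|f_n\|_{1,\rho}\approx2^{1-j}b_j=a_n,\qquad n\in D_j.
\]
This defines $f_n$ for $n\ge8$. Let $\Phi(x)=\|\{f_n(x)\}_{n\ge8}\|_{\ell^{1,u}}$.

If $\eps=0$, take $h_m=1/L_m$ and let the $W_m$ be disjoint. By (P0), $\Phi$ is the indicator function of their union, so
\[
\|\Phi\|_{1,r}=\sum_{m\ge3}L_m^{1-1/t}S_m.
\]
If $\eps=1$, let all $W_m$ equal one set $W$ of measure $1$. The ranges $D_{m-2}$ of the levels $i$ are disjoint for different $m$. Thus (P1) and Lemma \ref{lac}, for counting measure, give
\[
\Phi\approx\big\|\{L_m^{1/u}h_m\}_{m\ge3}\big\|_{\ell^u}\one_W
=\big\|\{L_m^{1/u-1/t}S_m\}_{m\ge3}\big\|_{\ell^u}\one_W .
\]
In either case $\|\Phi\|_{1,r}\approx\|\{2^{m(1/v-1/t)}S_m\}_{m\ge3}\|_{\ell^v}$.

Finally let $f_n=a_n\one_{[0,1]^d}$ for $n\le7$. Then $\|f\|_{L^{1,r}(\ell^{1,u})}\approx a_1+\|\Phi\|_{1,r}$, and $a_1\approx S_1+S_2$. This proves \eqref{goal} for $X=T_v^{1/v-1/t}\ell^1$.\qed

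\subsection{\it Transplanting the examples: proof of (c) and (d)}
By (b), the lattice in (c) is realized for $(q,q,q;q,u)$. Write a finite sequence of simple functions as $f_n=\sum_lc_{n,l}|A_l|^{-1/q}\one_{A_l}$, with finitely many disjoint sets $A_l$ of positive measure. Put $\tilde f_n=\sum_lc_{n,l}2^{-l/p}\one_{\tilde A_l}$, where the $\tilde A_l$ are disjoint and $|\tilde A_l|=2^l$. By Lemma \ref{lac},
\[
\|\tilde f_n\|_{p,q}\approx\|f_n\|_{L^q},\qquad
\|\tilde f\|_{L^{p,q}(\ell^{q,u})}\approx\|f\|_{L^q(\ell^{q,u})}.
\]
Hence the same lattice is realized for $(p,q,q;q,u)$, which is (c).

For (d), let $a$ be a step sequence and $c_j=2^{j/q}a_{2^{j-1}}$, so that $\|a\|_{\ell^{q,Z}}=\|c\|_Z$. Given simple functions $g_j$, put $f_n=2^{-j/q}g_j$ for $n\in D_j$. Then $\|f_n\|_{p,\rho}\le a_n$ if $\|g_j\|_{p,\rho}\le c_j$, and likewise with both inequalities reversed. By Lemma \ref{lac}, $\|f(x)\|_{\ell^{q,u}}\approx\|g(x)\|_{\ell^u}$ for every $x$. Taking the supremum and the infimum over $g$ we get $V(a)\lc\|c\|_Z\lc U(a)$.\qed

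\section{Interchanging two Lorentz norms}\label{secseq}

The next proposition shows that the above examples are extremal.

\begin{proposition}\label{inter}
Let $G$ and $H$ be as in Theorems \ref{thmBF} and \ref{thmFB}.

(i) If $\rho\le r$, then $G(L^{p,\rho})\emb L^{p,r}(\ell^{q,u})$.

(ii) If $r\le\rho$, then $L^{p,r}(\ell^{q,u})\emb H(L^{p,\rho})$.
\end{proposition}

By monotone convergence we need only consider finite sequences. We rely on two known results. The first is \cite[Proposition 4.1]{ST}:
\begin{equation}\label{STineq}
\begin{gathered}
\ell^w(L^{p,\rho})\emb L^{p,r}(\ell^z)\quad\text{if }\rho\le r\text{ and }w\le\min\{p,r,z\},\\
\text{unless }w=z=p<\rho.
\end{gathered}
\end{equation}
The second is the inequality from \cite{SW}, \cite{Sj} which takes over in the excluded case. We include a short proof.

\begin{lemma}\label{loglemma}
For $p<\rho\le\infty$,
\[
\|f\|_{L^{p,\rho}(\ell^p)}^p\lc\sum_{n\ge1}(\log2n)^{1-p/\rho}\|f_n\|_{p,\rho}^p.
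\]
\end{lemma}

\begin{proof}
We may assume $p=1$ and $f_n\ge0$. Let $\Phi=\sum_nf_n$ and
\[
A_i=\{2^i<\Phi\le2^{i+1}\},\qquad A_{n,l}=\{2^l<f_n\le2^{l+1}\}.
\]
By \eqref{norm}, $\|\Phi\|_{1,\rho}\approx\|\{2^i|A_i|\}\|_{\ell^\rho(\Z)}$, and similarly for $f_n$.

Let $x\in A_i$. The terms with $f_n(x)\le2^i/(4n^2)$ add up to less than $2^{i-1}$, so the remaining terms add up to more than $2^{i-1}$. For each of these, $x\in A_{n,l}$ with $l\le i\le l+3+2\log_2n$. Integrating over the disjoint sets $A_i$ we obtain, for any sequence $\psi\ge0$,
\[
\sum_i\psi_i2^i|A_i|\le4\sum_n\sum_l2^l|A_{n,l}|\max_{l\le i\le l+3+2\log_2n}\psi_i .
\]
As a sequence in $l$, the maximum has $\ell^{\rho'}$ norm at most $(4+2\log_2n)^{1/\rho'}\|\psi\|_{\ell^{\rho'}}$. Apply H\"older's inequality in $l$ and take the supremum over $\|\psi\|_{\ell^{\rho'}}\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inter}, (i)]
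In case (G5) regard $G$ as $\ell^{q,Z}$ with $Z=\ell^{\min\{\sigma,u\}}$. For $a\ge0$ let $[a]_G$ be the expression \eqref{defT} or \eqref{defZ} which defines $G$, but with $a_n$ in place of $a_n^*$. In case (G1) let $[a]_G=\|a\|_{\ell^\sigma}$. We prove that
\begin{equation}\label{unordered}
\|f\|_{L^{p,r}(\ell^{q,u})}\lc[a]_G\quad\text{whenever }\|f_n\|_{p,\rho}\le a_n\text{ for all }n,
\end{equation}
without assuming that $a$ is monotone. Part (i) follows by ordering the $f_n$ according to the size of their quasi-norms.

\smallskip
{\it Case 1: $q>\sigma$.} Choose $z$ with $\sigma<z<q$. Then $\ell^z\emb\ell^{q,u}$, and \eqref{STineq} applies with $w=\sigma$.

\smallskip
{\it Case 2: (G2) or (G3).} Here $q=\sigma$. With $\kappa=\max\{0,1/p-1/\rho\}$ we have
\begin{equation}\label{diag}
\|f\|_{L^{p,r}(\ell^q)}\lc\Big(\sum_m2^{m\kappa q}\sum_{n\in I_m}a_n^q\Big)^{1/q}.
\end{equation}
For $\rho\le p$ this is \eqref{STineq}. For $\rho>p$ we have $q=p$, and it follows from Lemma \ref{loglemma}. If $u\ge q$, then \eqref{diag} already implies \eqref{unordered}.

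Let $u<q$ and put $\Phi_m=(\sum_{n\in I_m}|f_n|^q)^{1/q}$. Since $\#I_m<2^{2^m}$, \eqref{upper} and \eqref{short} give
\[
\|f(x)\|_{\ell^{q,u}}\lc\big\|\{2^{m(1/u-1/q)}\Phi_m(x)\}\big\|_{\ell^u}.
\]
As $u<\min\{p,r\}$, we have $\ell^u(L^{p,r})\emb L^{p,r}(\ell^u)$ by \eqref{STineq}. Estimating each $\|\Phi_m\|_{p,r}$ by \eqref{diag} we arrive at
\[
\|f\|_{L^{p,r}(\ell^{q,u})}\lc\Big\|\Big\{2^{m(1/u-1/q+\kappa)}\Big(\sum_{n\in I_m}a_n^q\Big)^{1/q}\Big\}\Big\|_{\ell^u}=[a]_G.
\]

In the remaining cases $[a]_G=\|c\|_Z$, where $c_j=2^{j/q}\max_{n\in D_j}a_n$.

\smallskip
{\it Case 3: $q<\sigma$.} Choose $z$ with $q<z<\sigma$. Put $\tilde\rho=\max\{\rho,z\}\le r$ and
\[
g_j=2^{j/q}\Big(2^{-j}\sum_{n\in D_j}|f_n|^z\Big)^{1/z}.
\]
By \eqref{STineq}, $\ell^z(L^{p,\rho})\emb L^{p,\tilde\rho}(\ell^z)$, so $\|g_j\|_{p,\tilde\rho}\lc c_j$.

Fix $x$ and let $y_1\ge y_2\ge\dots$ be the rearrangement of $\{|f_n(x)|\}$. Among the $2^j-1$ largest terms, at least $2^{j-1}$ have an index $n\ge2^{j-1}$. Therefore $2^{j-1}y_{2^j-1}^z\le\sum_{i\ge j}2^{i(1-z/q)}g_i(x)^z$, that is,
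\[
2^{j/q}y_{2^j-1}\lc\Big(\sum_{i\ge j}2^{-(i-j)(z/q-1)}g_i(x)^z\Big)^{1/z}.
\]
The coefficients decay geometrically, so by \S\ref{steps} we get $\|f(x)\|_{\ell^{q,u}}\lc\|g(x)\|_{\ell^u}$.

Note that $\tilde\rho>p$ only if $\tilde\rho=\rho$. Thus outside (G4) we may apply \eqref{STineq} with $w=\min\{\sigma,u\}$ to get $\|g\|_{L^{p,r}(\ell^u)}\lc\|c\|_Z$. In case (G4) the same bound follows from Lemma \ref{loglemma}, after ordering the $g_j$ according to the size of $c_j$.

\smallskip
{\it Case 4: $q=r<p$, but not (G3).} If $u\ge q$, then \eqref{STineq} gives
\[
\|f\|_{L^{p,q}(\ell^{q,u})}\le\|f\|_{L^{p,q}(\ell^q)}\lc\|a\|_{\ell^q}\le\|c\|_{\ell^q}.
\]
It remains to treat $u<q$, $\rho<q$. The gap between $\rho$ and $q$ lets us choose $q_0,q_1$ with
\[
\rho\le q_0<q<q_1<p,\qquad 2/q=1/q_0+1/q_1.
\]
Let $\Phi_j=\|\{f_n\}_{n\in D_j}\|_{\ell^{q,u}}$ and $\Phi_{j,i}=\|\{f_n\}_{n\in D_j}\|_{\ell^{q_i}}$, $i=0,1$. By \eqref{STineq}, $\ell^{q_i}(L^{p,\rho})\emb L^{p,q_i}(\ell^{q_i})$, and so $\|\Phi_{j,i}\|_{p,q_i}\lc2^{j/q_i}\max_{n\in D_j}a_n$. From \eqref{mult} we get $\Phi_j^*(2y)^2\lc\Phi_{j,0}^*(y)\Phi_{j,1}^*(y)$. H\"older's inequality in \eqref{norm} then yields
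\[
\|\Phi_j\|_{p,q}\lc\|\Phi_{j,0}\|_{p,q_0}^{1/2}\|\Phi_{j,1}\|_{p,q_1}^{1/2}\lc c_j.
\]
Finally, by \eqref{upper} and one more application of \eqref{STineq},
\[
\|f\|_{L^{p,q}(\ell^{q,u})}\le\|\{\Phi_j\}\|_{L^{p,q}(\ell^u)}\lc\|\{\Phi_j\}\|_{\ell^u(L^{p,q})}\lc\|c\|_{\ell^u}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{inter}, (ii)]
Let $a_n=\|f_n\|_{p,\rho}$. Clearly $a_n\le\|f\|_{L^{p,r}(\ell^{q,u})}$. This settles the cases $q=\infty$ and $r=\infty$, in which $H=\ell^\infty$. Otherwise we may assume, by \S\ref{powers}, that all five exponents exceed $1$. We may also assume that $a$ is nonincreasing.

Since $\rho'\le r'$, Theorem \ref{thmBF} attaches a space $\widetilde G$ to the conjugate exponents $(p',\rho',r';q',u')$. Conjugation reverses inequalities, so it turns the cases (H1)--(H5) into (G1)--(G5). We claim that there is a finitely supported $b\ge0$ with
\begin{equation}\label{norming}
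[b]_{\widetilde G}\lc1,\qquad\sum_na_nb_n\gc\|a\|_H.
\end{equation}
In case (H1) this is clear. In cases (H2) and (H3) we have $H=T_w^\gamma\ell^q$ and $\widetilde G=T_{w'}^{-\gamma}\ell^{q'}$ for some $w,\gamma$, and \eqref{norming} is the duality of weighted $\ell^w(\ell^q)$ spaces.

In cases (H4) and (H5) we have $H=\ell^{q,Z}$ and $\widetilde G=\ell^{q',\widetilde Z}$, where either $(Z,\widetilde Z)=(\ell^w,\ell^{w'})$, or $Z=\ell^p(\log\ell)^\gamma$ and $\widetilde Z=\ell^{p'}(\log\ell)^{-\gamma}$ with $\gamma<0$. Let $c_j=2^{j/q}a_{2^j-1}$, so that $\|c\|_Z\approx\|a\|_H$ by \S\ref{steps}. There is a finitely supported $e\ge0$ with $\|e\|_{\widetilde Z}\lc1$ and $\sum c_je_j\gc\|c\|_Z$. In the logarithmic case, let $\pi$ be a permutation with $c_{\pi(k)}=c_k^*$. Weighted $\ell^p$ duality provides $e$ with $\sum_k(\log2k)^{-\gamma p'}e_{\pi(k)}^{p'}\le1$, and since the weight increases, the same bound holds for $e^*_k$. Now $b_n=2^{-j/q'}e_j$, $n\in D_j$, satisfies $[b]_{\widetilde G}=\|e\|_{\widetilde Z}$ and $\sum a_nb_n\ge\frac12\sum c_je_j$. This proves \eqref{norming}.

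Choose $g_n$ with $\|g_n\|_{p',\rho'}\le b_n$ and $\int|f_ng_n|\gc a_nb_n$. H\"older's inequality, first in $n$ and then in $x$, gives
\[
\|a\|_H\lc\int\sum_n|f_ng_n|\,dx\lc\|f\|_{L^{p,r}(\ell^{q,u})}\|g\|_{L^{p',r'}(\ell^{q',u'})}.
\]
The last factor is $\lc1$ by \eqref{unordered} and \eqref{norming}.
\end{proof}

\section{The Jawerth-Franke range}\label{secJF}

Let $p_0<p_1$ and $s_0-d/p_0=s_1-d/p_1$. Then, for all $\rho,r,q,u$,
\begin{equation}\label{JF}
B^{s_0}_r[L^{p_0,\rho}]\emb F^{s_1}_{q,u}[L^{p_1,r}],\qquad
F^{s_0}_{q,u}[L^{p_0,r}]\emb B^{s_1}_r[L^{p_1,\rho}].
\end{equation}
For $u=q$ these are parts (iii) of \cite[Theorems 1.1, 1.2]{ST}. The general case follows because $\ell^\tau\emb\ell^{q,u}\emb\ell^\infty$ for $\tau<q$.

To see that $\ell^r$ is the optimal lattice in \eqref{JF}, let $\omega$ be a Schwartz function with $\omega(0)=1$ and with $\widehat\omega$ supported in $\{7/8\le|\xi|\le3/2\}$. For finitely supported $a\ge0$ put
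\[
f_a=\sum_{k\ge0}a_k2^{k(d/p-s)}\omega(2^k\cdot).
\]
This function depends on $s$ and $p$ only through $s-d/p$.

\begin{lemma}\label{dilates}
We have $\|f_a\|_{B^s_E[L^{p,\rho}]}\approx\|a\|_E$ and $\|f_a\|_{F^s_{q,u}[L^{p,r}]}\approx\|a\|_{\ell^r}$.
\end{lemma}

\begin{proof}
By \eqref{annulus}, $2^{ks}\La_kf_a=a_k2^{kd/p}\omega(2^k\cdot)$, and the first assertion follows by scaling. The upper bound in the second follows from the first, applied with a smaller $p$, and from \eqref{JF}. For the lower bound note that $|2^{ks}\La_kf_a|\ge a_k2^{kd/p}/2$ on a ball of measure $\kappa2^{-kd}$, with $\kappa>0$ fixed, and use Lemma \ref{lac}.
\end{proof}

\section{Proofs of the theorems completed}\label{secconcl}

\begin{proof}[Proof of Theorems \ref{thmBF} and \ref{thmFB}]
The conditions (i) are sufficient by \eqref{JF}. The conditions (ii) are sufficient by Proposition \ref{inter}, applied to $\{2^{ks}\La_kf\}$ with $s=s_0=s_1$.

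Conversely, assume that the embedding holds. By Lemma \ref{transfer} we have $p_0\le p_1$, and if $p_0=p_1$ then $\rho$ and $r$ are ordered as stated. Embeddings between sequence lattices need only be tested on finitely supported $a\ge0$. If $p_0<p_1$, condition (i) thus follows from Lemma \ref{dilates}. If $p_0=p_1$, then \eqref{transfereq} gives $U(a)\lc\|a\|_E$ in Theorem \ref{thmBF}, and $\|a\|_E\lc V(a)$ in Theorem \ref{thmFB}. By Proposition \ref{examples} we have $\|a\|_G\lc U(a)$ and $V(a)\lc\|a\|_H$, respectively, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{corBF} and \ref{corFB}]
We compare $G$ and $H$ with Lorentz spaces. From \eqref{defT},
\begin{equation}\label{fund}
\|\one_{[1,N]}\|_{T^\gamma_v\ell^q}\approx N^{1/q}(\log2N)^\gamma.
\end{equation}
Hence $a_N^*\lc N^{-1/q}(\log 2N)^{-\gamma}\|a\|_{T^\gamma_v\ell^q}$. Together with the bound $a_n^*\le n^{-1/w}\|a\|_{\ell^w}$ this shows that
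\begin{equation}\label{between}
\ell^w\emb T^\gamma_v\ell^q\emb\ell^z,\qquad w<q<z.
\end{equation}
By \eqref{fund} and \eqref{between},
\begin{equation}\label{inclT}
\begin{aligned}
\ell^{q_0,u_0}\emb T^\gamma_v\ell^q&\iff q_0<q&&\text{if }\gamma>0,\\
T^\gamma_v\ell^q\emb\ell^{q_1,u_1}&\iff q<q_1&&\text{if }\gamma<0.
\end{aligned}
\end{equation}

Next let $Z=\ell^p(\log\ell)^\gamma$. For $\gamma>0$ and $w<p$ we have $\ell^{q,w}\emb\ell^{q,Z}\emb\ell^{q,p}$. For $\gamma<0$ and $w>p$ the reverse embeddings hold. The quasi-norms of $\ell^{q,Z}$ and $\ell^{q,p}$ are not equivalent, since on $\{n^{-1/q}\}_{n<2^J}$ their ratio is comparable to $(\log2J)^\gamma$. Therefore
\begin{equation}\label{inclZ}
\begin{aligned}
\ell^{q_0,u_0}\emb\ell^{q,Z}&\iff(q_0,u_0)\prec(q,p)&&\text{if }\gamma>0,\\
\ell^{q,Z}\emb\ell^{q_1,u_1}&\iff(q,p)\prec(q_1,u_1)&&\text{if }\gamma<0.
\end{aligned}
\end{equation}

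Following Remark \ref{remweights}, apply Theorem \ref{thmBF} with $E=\ell^{q_0,u_0}(\delta)$ and Theorem \ref{thmFB} with $E=\ell^{q_1,u_1}(-\delta)$. Each of $\ell^r$, $G$, $H$ lies between some $\ell^\tau$ and $\ell^\infty$. So the condition on $E$ always holds if $\delta>0$, and it fails on unit vectors if $\delta<0$. For $\delta=0$ and $p_0<p_1$ it is the one stated in (ii).

Let $\delta=0$ and $p_0=p_1$ in Theorem \ref{corBF}, so that $(\rho,r,q,u)=(r_0,r_1,q_1,u_1)$. In case (G1), $E\emb G$ is the first displayed condition of (iii); it implies the second and rules out the exceptions. In the other cases $q_1\le\sigma$, and the second displayed condition implies the first. In case (G5), and in case (G2) with $r_0\le p\le u_1$, we have $G=\ell^{q_1,\min\{\sigma,u_1\}}$, so $E\emb G$ is the second condition. In the rest of (G2) and in (G3) the logarithmic exponent is positive, and \eqref{inclT} produces exactly the exceptions (a) and (b). In case (G4), \eqref{inclZ} produces exactly (c).

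For Theorem \ref{corFB} take $(r,\rho,q,u)=(r_0,r_1,q_0,u_0)$. The same reasoning applies to (H1)--(H5), with the inequalities reversed and with the second lines of \eqref{inclT} and \eqref{inclZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsame}]
In (a) we may assume $\delta=0$. Necessity follows from Lemmas \ref{transfer} and \ref{dilates}. Sufficiency follows from
\[
\|\La_kf\|_{p_1,r_1}\lc2^{k(d/p_0-d/p_1)}\|\La_kf\|_{p_0,r_0},\qquad(p_0,r_0)\preceq(p_1,r_1).
\]
This is \cite[Theorem 1.5]{ST} for functions with spectrum in the unit ball, rescaled.

In (b), suppose first that $(s_0,p_0)\ne(s_1,p_1)$. By \cite[Theorem 1.6]{ST}, the embedding $F^{s_0}_{q_0}[L^{p_0,r_0}]\emb F^{s_1}_{q_1}[L^{p_1,r_1}]$ then holds exactly under (i) or (ii), whatever $q_0$ and $q_1$ are. The assertion follows since each $\ell^{q,u}$ lies between some $\ell^\tau$ and $\ell^\infty$. If $(s_0,p_0)=(s_1,p_1)$, then (iii) is obviously sufficient. It is necessary by Lemma \ref{transfer}, with $g_k=2^{-ks_0}a_k\one_{[0,1]^d}$.
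\end{proof}

\appendix

\section{The best constant in the $p$-triangle inequality}\label{app}

For $0<p<1$ and $p\le r\le\infty$ let $C(p,r)$ be the least constant in
\[
\Big\|\sum_kf_k\Big\|_{p,r}\le C(p,r)\Big(\sum_k\|f_k\|_{p,r}^p\Big)^{1/p},
\]
for functions on $\R^d$. For $r=\infty$ this is an inequality of Stein, Taibleson and Weiss \cite{STW}. Seeger and Trebels \cite[Appendix B]{ST} proved, with an absolute constant $A$, that
\[
C(p,r)^p\le A\Big(\frac1{1-p}\Big(1+\frac pr\log\frac1{1-p}\Big)\Big)^{1-p/r},
\]
and asked whether the logarithm is needed. It is not.

\begin{proposition}
We have $C(p,r)=1$ for $p\le r\le1$, and
\begin{equation}\label{best}
C(p,r)^p=r^{-p/r}\Big(\frac{1-p/r}{1-p}\Big)^{1-p/r},\qquad1<r\le\infty,
\end{equation}
where $r^{-p/r}=1$ for $r=\infty$.
\end{proposition}

\begin{proof}
Put $P=1/p$ and $\tau=r/p$. For nonincreasing $h\ge0$ on $(0,\infty)$ let $N(h)=\|\la^{1/P}h(\la)\|_{L^\tau(d\la/\la)}$, and define $N'$ in the same way with $P',\tau'$. By \eqref{norm},
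\[
\|f\|_{p,r}^p=r^{p/r}N(\mu_f).
\]
Barza, Kolyada and Soria \cite[\S4]{BKS} showed that if $N(h)<\infty$, then
\begin{equation}\label{BKSineq}
N(h)\le c\,\sup\Big\{\int_0^\infty hg:\ g\ge0\text{ nonincreasing},\ N'(g)\le1\Big\},
\end{equation}
with $c=1$ for $1\le\tau\le P$ and $c=(P/\tau)^{1/\tau}(P'/\tau')^{1/\tau'}$ for $P<\tau\le\infty$. The latter number is the right side of \eqref{best}. We have to show $C(p,r)^p=c$.

\smallskip
\noindent{\it Upper bound.}
Let $\Phi=\sum|f_k|$ be a finite sum. Integrating the inequality $\min\{\Phi,y\}\le\sum\min\{|f_k|,y\}$ gives $\int_0^y\mu_\Phi\le\int_0^y\sum\mu_{f_k}$ for all $y>0$. For $g$ as in \eqref{BKSineq}, Hardy's lemma \cite[p.~56]{BS} and H\"older's inequality yield
\[
\int\mu_\Phi\,g\le\sum_k\int\mu_{f_k}\,g\le\sum_kN(\mu_{f_k}).
\]
Hence $C(p,r)^p\le c$.

\smallskip
\noindent{\it Lower bound.}
We may assume $r>1$. Let $\alpha=1-\tau'/P'\in(0,1)$ and take the extremal function $h(\la)=(1-\alpha)\la^{-\alpha}\one_{(0,1)}(\la)$ of \cite{BKS}. It satisfies
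\[
\int h=1,\qquad N(h)=(\tau'/P')^{1/\tau'}=c^{-1}N(\one_{(0,1)}).
\]
We have $h(\la)=\nu((\la,\infty))$, where $\nu$ consists of the mass $1-\alpha$ at the point $1$ and the density $w_0(x)=\alpha(1-\alpha)x^{-1-\alpha}$ on $(0,1)$. We arrange values distributed according to $\nu$ in groups with sum $1$. That this is possible for nonincreasing densities is familiar from bin packing (see \cite{CL}); here is a direct construction.

Define $w_{n+1}(x)=w_n(x)-w_n(2^{-n}-x)$ for $0<x<2^{-n-1}$, and $w_{n+1}=0$ elsewhere. By induction, $w_n$ is nonincreasing on $(0,\infty)$ and $0\le w_n\le w_0$. For $n\ge0$ let $\Omega_n$ be the interval $(2^{-n-1},2^{-n})$ with the measure $2^{-n}w_n(x)\,dx$. On $\Omega_n$ take $2^n$ copies of the function $x$ and $2^n$ copies of $2^{-n}-x$. Their sum is $1$, and their image measures add up to $(w_n-w_{n+1})\,dx$. On a further interval $\Omega_{-1}$, of measure $1-\alpha$, take the function $1$.

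Let $\Omega$ be the disjoint union of $\Omega_{-1},\dots,\Omega_{M-1}$, and let $g_1,\dots,g_K$ be all these functions, extended by zero. Then $\sum g_k=1$ on $\Omega$, and on $(0,1]$ the image measures add up to $\nu-w_M\,dx$. Thus $\sum\mu_{g_k}\le h$, and the measure of $\Omega$ is
\[
\kappa_M=\sum_k\int_\Omega g_k=1-\int_0^{2^{-M}}xw_M(x)\,dx,
\]
which tends to $1$ as $M\to\infty$.

On $\Omega\times(\Z/K\Z)$, with the uniform probability measure on the second factor, put $f_k(x,l)=g_{k+l}(x)$, indices taken modulo $K$. This measure space is isomorphic to a subset of $\R^d$ with Lebesgue measure. We have $\sum f_k=1$ and $\mu_{f_k}\le h/K$ for each $k$. Hence
\[
C(p,r)^p\ge\kappa_M\,N(\one_{(0,1)})/N(h)=\kappa_M\,c,
\]
and it remains to let $M\to\infty$.
\end{proof}

\end{document}
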